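\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calq}{{\mathcal Q}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\quot}{{/\!/}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{definition}
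\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{sit}[defn]{}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}

\begin{document}
\title{Free divisors with prescribed symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S25; Secondary 14L30, 17B66, 14M15}
\keywords{free divisors, logarithmic vector fields, reductive group actions,
Levi factors, Kodaira--Spencer map, castling}

\begin{abstract}
Let $G$ be a reductive group of linear transformations of $\CC^n$.
We prove that $G$ preserves a non-suspended free divisor if, and only if,
its generic stabilizer is finite and its semisimple part has finite
stabilizers outside a set of codimension $2$.
This determines all linear Lie algebras that occur as Levi factors of
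free divisor germs.

The proof rests on a lifting theorem for rational maps in which the
Kodaira--Spencer obstruction need only vanish in codimension one on the base.
The same theorem tells us which polynomial vector fields with algebraic
leaves are part of a Saito basis.
Finally, we answer a question of Buchweitz--Pike: in every matrix format,
we determine exactly which free divisors remain free under castling.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}
Let $D$ be a reduced hypersurface in $X=\CC^n$, and let $\Der(-\log D)$ be
the module of vector fields tangent to it.
Following Saito \cite{Saito}, $D$ is a \emph{free divisor} if this module is
free, and a basis of the module is then a \emph{Saito basis}.
The divisor is \emph{non-suspended} if all of its logarithmic vector fields
vanish at the origin. Every germ is the product of a non-suspended one
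with a smooth space.

Many free divisors are found through their symmetries.
A linear free divisor \cite{BM} is the complement of an open orbit of a
group of dimension $n$, and a criterion of Brion says which
prehomogeneous vector spaces give one (\cite[Theorem 2.1]{GMS}).
For groups of smaller dimension, Buchweitz and Pike \cite{BP} lift free
divisors across the quotient map $X\to X\quot G$ of a coregular
representation, checking example by example which vector fields lift.
Benedetti, Faenzi and Marchesi \cite{BFM} recently treated the
discriminants of stable polar representations uniformly.
Both methods need a smooth quotient, and a connected semisimple group has only
finitely many coregular representations without trivial summands
(\cite[\S8]{PV}).

In the opposite direction, freeness restricts symmetry.
Granger and Schulze showed that the linear parts of the logarithmic vector
fields of a non-suspended free divisor form a solvable Lie algebra if
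$n\leq 3$ (\cite{GS06}), and that in any dimension a Levi factor
can be formally linearized (\cite{GS09}).
So we are led to the question:
\begin{center}
\emph{Which groups, and which vector fields, preserve a free divisor?}
\end{center}
For reductive groups we give a complete answer.
\emph{A reductive group $G\subseteq\GL(X)$ preserves a non-suspended
free divisor if, and only if, its generic stabilizer is finite and its
semisimple part has finite stabilizers outside a set of codimension $2$.}
The singularities of the quotient play no role.
For a simple group, all but finitely many representations without trivial
summands pass this test.
\\

We proceed as follows.
In \S\ref{sec:background} we set up the Kodaira--Spencer map of a rational
map $X\dashrightarrow\PP^m$ relative to a divisor in $X$.

\S\ref{sec:main} contains the lifting theorem, Theorem \ref{thm:main}.
In \cite{BP} one has to be given a free divisor in the base all of whose
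logarithmic vector fields lift.
We show that such a divisor exists as soon as there is no obstruction in
codimension one on the base.
Obstructions in higher codimension, and along the base locus of the map,
disappear after components are added.
The device of adding components to achieve freeness appears in
\cite{DP,MS,DIPS}, and that of adding members of a pencil in \cite{Valles}.

In \S\ref{sec:fields} we deduce a necessary and sufficient condition for
vector fields with algebraic leaves to be part of a Saito basis
(Theorem \ref{thm:fields}).

\S\ref{sec:groups} proves the criterion stated above
(Theorem \ref{thm:groups}).
The point is that for a reductive group the obstruction in codimension one
always vanishes.
Corollary \ref{cor:levi} then classifies the Levi factors of arbitrary
analytic free divisor germs, and Corollary \ref{cor:all} shows that, up to
the Euler vector field, every algebraic Lie algebra is the algebra of all
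linear vector fields of a free divisor.

In \S\ref{sec:castling} we turn to castling, which passes from
$n\times m$ to $n\times(n-m)$ matrices.
It preserves linear free divisors in the prehomogeneous setting of
\cite[Prop.\ 2.10(4)]{GMS}, and non-suspended free divisors when $m=1$
(\cite[Theorem 7.2]{BP}).
Buchweitz and Pike found by computer that it can destroy freeness for
$(n,m)=(5,2)$, and asked for the correct hypothesis in general
(\cite[7.6, 7.7]{BP}).
Theorem \ref{thm:castling} supplies a necessary and sufficient one.
Examples and non-examples of group actions are collected in
\S\ref{sec:examples}.

Apart from castling, our results concern existence.
The divisors we construct are usually reducible and we do not bound their
degrees, whereas \cite{BP,BFM} give explicit divisors for the
representations they cover.

\section{Fibrations and free divisors}
\label{sec:background}

\begin{sit}
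Throughout, $X=\CC^n$ and $R=\CC[X]$, while $\fm\subset R$ is the ideal of
the origin and $E$ is the Euler vector field.
A \emph{divisor} is a reduced algebraic hypersurface, possibly empty.
Analytic germs are always called germs.
We regard the empty set as having infinite codimension, and the unit ideal
as having infinite height.
\end{sit}

\subsection*{Free divisors}

\begin{sit}
\label{sit:free}
For $0\neq f\in R$, reduced or not, a vector field $\xi\in\Der(R)$ satisfies
$\xi(f)\in(f)$ exactly when it does so for each prime factor of $f$.
These vector fields form the reflexive $R$--module $\Der(-\log D)$ of
$D=V(f)$, and $D$ is \emph{free} if that module is free.
By Saito's criterion \cite{Saito}, $n$ of its elements form a basis if, and
only if, their determinant is a reduced equation of $D$.

If $f$ is homogeneous of positive degree, then
\begin{equation}
\label{eqn:euler}
\Der(-\log D)=R\cdot E\oplus\{\xi:\xi(f)=0\}.
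\end{equation}
Hence a nonempty homogeneous free divisor has a homogeneous Saito basis that
contains $E$.
\end{sit}

\subsection*{Fibrations}

\begin{defn}
A \emph{fibration} is a dominant rational map
$\psi:X\dashrightarrow\PP^m$ under which the image of every prime divisor of
$X$ has codimension at most $1$.
We write $\psi=(p_0:\dots:p_m)$, where the $p_i\in R$ have no common factor.
\end{defn}

The $p_i$ define a morphism $p:X\to S=\CC^{m+1}$, and $\psi$ is regular on
$X_\psi=X\setminus p^{-1}(0)$.
Let $P=\CC[S]=\CC[y_0,\dots,y_m]$, with Euler vector field $E_S$.
We identify divisors in $\PP^m$ with the cones over them in $S$.
The case $m=0$ is allowed, but is trivial in all that follows.

\begin{lemma}
\label{lem:flatten}
If $\CC\subseteq K\subseteq\CC(X)$ is a subfield of transcendence degree
$m$, then there is a fibration $\psi:X\dashrightarrow\PP^m$ with all
$p_i/p_0\in K$.
\end{lemma}
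\begin{proof}
A transcendence basis of $K$ defines a dominant rational map
$\PP^n\dashrightarrow\PP^m$.
By \cite[I, 5.2.2]{RG}, there is a blowing up $Y\to\PP^m$ such that the
strict transform $X'$ of the closure of its graph is flat over $Y$.
The proper birational morphism $X'\to\PP^n$ is an isomorphism over the
generic point of each prime divisor of $X$.
By flatness, the image of such a divisor in $Y$ has codimension at most $1$.
Now compose with a finite surjection $Y\to\PP^m$.
\end{proof}

\subsection*{The Kodaira--Spencer map}

\begin{sit}
Fix a fibration $\psi$ and a divisor $H\subset X$.
The module $\TT=R^{m+1}/R\cdot p$ is torsion-free because the $p_i$ are
coprime, and on $X_\psi$ it is the pullback of the tangent bundle of $\PP^m$.
Sending $\xi$ to the class of $\xi(p)=(\xi(p_i))_i$ gives an exact sequence
\[
0\longrightarrow T^0_{\psi,H}\longrightarrow\Der(-\log H)
\xrightarrow{\ d\psi\ }\TT\longrightarrow T^1_{\psi,H}\longrightarrow 0
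\]
that defines its outer terms.
The module $T^0_{\psi,H}$ of \emph{vertical} vector fields is reflexive, of
rank $n-m$.

For $\eta\in\Der(P)$, put $\eta\circ p=(\eta(y_i)\circ p)_i\in R^{m+1}$.
The \emph{Kodaira--Spencer map} $\Der(P)\to T^1_{\psi,H}$ sends $\eta$ to the
class of $\eta\circ p$.
It is $P$--linear, and its kernel $L$ is the module of \emph{liftable} vector
fields.
Thus $\eta\in L$ when it has a \emph{lift}, that is, a
$\xi\in\Der(-\log H)$ with
\[
\xi(p)=\eta\circ p+a\,p\qquad\text{for some }a\in R.
\]
Note that $E_S\in L$.
\end{sit}

\begin{sit}
\label{sit:tangent}
If $\xi$ lifts $\eta$ and $g\in P$ is homogeneous, then
$\xi(g\circ p)=\eta(g)\circ p+a\deg(g)\,g\circ p$.
So if $\eta$ is tangent to a homogeneous divisor $\Delta$, then $\xi$ is
tangent to $p^{-1}(\Delta)$.
In particular this holds for all vertical $\xi$, as they lift $\eta=0$.
\end{sit}

\begin{defn}
\label{def:trivial}
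The pair $(\psi,H)$ is \emph{trivial in codimension one} if there are a
homogeneous divisor $\Delta_0\subset S$ and a homogeneous ideal
$J\subseteq P$ of height at least $2$ such that
$J\cdot\Der(-\log\Delta_0)\subseteq L$.
\end{defn}

\begin{sit}
\label{sit:local}
This condition can be checked locally.
Let $F(\Delta_0)\subseteq X_\psi$ be the support in $X_\psi$ of the
$R$--submodule of $T^1_{\psi,H}$ generated by the image of
$\Der(-\log\Delta_0)$.
A point $x$ lies outside $F(\Delta_0)$ exactly when every germ at $\psi(x)$ of
a vector field on $\PP^m$ tangent to $\Delta_0$ lifts to a germ at $x$ tangent
to $H$.
By faithful flatness, holomorphic germs may be used here.

If $\psi(F(\Delta_0))$ lies in a closed set of codimension at least $2$, then
$(\psi,H)$ is trivial in codimension one.
Indeed, the ideal of the cone over that set, vertex included, pulls back to an
ideal that vanishes on the whole support of the submodule, and so a power of
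it can serve as $J$.
The converse is clear.
\end{sit}

\section{The Lifting Theorem}
\label{sec:main}

We need three lemmas.
The first adapts \cite[Theorem 3.4]{BP} to rational maps and to the presence
of $H$.

\begin{lemma}
\label{lem:split}
Let $\psi$ be a fibration and $H\subset X$ a divisor.
Let $\Delta\subset S$ be a homogeneous free divisor with Saito basis
$E_S,\eta_1,\dots,\eta_m$, and suppose that each $\eta_j$ has a lift $\xi_j$.
Then, for $D=H\cup p^{-1}(\Delta)$,
\begin{equation}
\label{eqn:split}
\Der(-\log D)=T^0_{\psi,H}\oplus R\,\xi_1\oplus\dots\oplus R\,\xi_m .
\end{equation}
\end{lemma}
\begin{proof}
By \ref{sit:tangent}, each summand lies in $\Der(-\log D)$.
Let $g$ be the determinant of the Saito basis.
The vectors $p,\eta_1\circ p,\dots,\eta_m\circ p$ have determinant
$g\circ p\neq0$.
Hence the sum is direct, and for $\xi\in\Der(-\log D)$ we can write
\[
\xi(p)=a_0\,p+\sum_{j=1}^m a_j\,\eta_j\circ p,\qquad a_j\in\CC(X).
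\]
If $\omega_0,\dots,\omega_m$ are the rational $1$--forms on $S$ dual to the
Saito basis, then $a_j=\langle p^*\omega_j,\xi\rangle$.
Away from the singular locus of $\Delta$, each $\omega_j$ is locally a
combination of the $dy_i$ and $dg/g$ with regular coefficients.
That singular locus is a cone of codimension at least $2$, so its preimage
under $p$ contains no divisor, $\psi$ being a fibration.
As $\xi(p_i)$ and $\xi(g\circ p)/(g\circ p)$ lie in $R$, the $a_j$ are regular
in codimension one, and so lie in $R$.
Then $\xi-\sum_{j\geq1} a_j\xi_j\in T^0_{\psi,H}$.
\end{proof}

The second lemma removes obstructions in codimension two or more.

\begin{lemma}
\label{lem:deep}
Let $m\geq1$, let $\Delta_0\subset S$ be a homogeneous divisor, and let
$J\subseteq P$ be a homogeneous ideal of height at least $2$.
Then there is a homogeneous divisor $\Delta_1\supseteq\Delta_0$ with
\[
\Der(-\log\Delta_1)\subseteq J\cdot\Der(-\log\Delta_0)+P\cdot E_S .
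\]
\end{lemma}
\begin{proof}
For $e\gg0$, the space $J_e$ has no common factor and contains
$fy_0,\dots,fy_m$ for some $f\neq0$.
So general $f_0,\dots,f_m\in J_e$ are pairwise coprime and algebraically
independent.
Define
\[
\lambda:\Der(P)\to P^m,\qquad
\lambda(\eta)_i=f_0\,\eta(f_i)-f_i\,\eta(f_0).
\]
The kernel of $\lambda$ has rank one and contains $E_S$, whose coefficients
are coprime, so it equals $P\cdot E_S$.
Let $M=\lambda(\Der(-\log\Delta_0))$.
By the Artin--Rees lemma, $M\cap J^kP^m\subseteq JM$ for some $k\geq1$.

Let $\Delta_1$ be the union of $\Delta_0$ and the zero sets of
$u_{ic}=f_i-cf_0$, for $1\leq i\leq m$ and $c=1,\dots,k$.
If $\eta\in\Der(-\log\Delta_1)$, then
$\lambda(\eta)_i=f_0\,\eta(u_{ic})-u_{ic}\,\eta(f_0)$ is divisible by
$u_{ic}$.
As $u_{i1},\dots,u_{ik}\in J$ are pairwise coprime, $\lambda(\eta)_i\in J^k$.
Thus $\lambda(\eta)\in JM$, which is the claim.
\end{proof}

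The third lemma drives an induction on the dimension.
It places all singularities of $H$ in the base locus of a fibration, where
Definition \ref{def:trivial} asks for nothing.

\begin{lemma}
\label{lem:generic}
Let $n\geq3$ and let $H=V(h)\subset X$ be a nonempty homogeneous divisor,
with $h$ reduced.
There is a fibration $\psi:X\dashrightarrow\PP^{n-2}$, given by forms of equal
degree, such that $(\psi,H)$ is trivial in codimension one.
\end{lemma}
\begin{proof}
Let $Z$ be the union of the origin and the singular locus of $H$, and put
$U=X\setminus Z$.
Let $W$ be the degree $e$ part of the ideal of $Z$, where $e$ exceeds the
degrees of a set of generators.
Given $x\in U$, take a form $f$ of degree $e-1$ in that ideal with
$f(x)\neq0$.
On linear forms the map $\ell\mapsto d(f\ell)_x$ is injective: if
$d(f\ell)_x=0$, then $\ell(x)=0$ by Euler's relation, and so $d\ell=0$.
Hence $W\to T_x^*X$ is surjective for every $x\in U$.

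It follows that $(p,x)\mapsto dp_x$ is a surjection of vector bundles from
$W^{n-1}\times U$ onto $\Hom(TU,\CC^{n-1})$.
It remains so over $H\cap U$, where it also surjects onto
$\Hom(TH,\CC^{n-1})$.
Generic determinantal varieties are reduced, and in characteristic zero so
are the general fibres of a morphism from a reduced scheme.
Thus a general $p\in W^{n-1}$ has coprime components and these properties:
\begin{enumerate}[\rm(i)]
\item the subscheme $C_1\subset U$ defined by the maximal minors of $dp$ is
reduced of pure codimension $2$, or empty;
\item $C_1\cap H$ has codimension at least $3$ in $X$;
\item the subscheme $C_2\subset H\cap U$ defined by $\det(dp|_{TH})$ is reduced
of pure codimension $2$ in $X$, or empty.
\end{enumerate}
By (i), $p$ is dominant.
A prime divisor whose image in $\PP^{n-2}$ has codimension at least $2$
would meet $U$ inside $C_1$.
So $p$ defines a fibration $\psi$, and $X_\psi\subseteq U$.

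Since $E(p)=e\,p$, the module $M=T^1_{\psi,H}$ is the cokernel of
$\Der(-\log H)\to R^{n-1}$.
On $U$ the source is locally free of rank $n$, and the support of $M$ is
$C=C_1\cup C_2$.
As $C$ has codimension $2$, the Buchsbaum--Rim complex resolves $M|_U$
(\cite[Theorem A2.10]{Eisenbud}).
So $M|_U$ is Cohen--Macaulay and has no embedded primes.

At each generic point of $C$, the zeroth Fitting ideal of $M$ is the maximal
ideal.
For $C_1$ this is (i).
Along $C_2$, use local coordinates $h,t_1,\dots,t_{n-1}$.
The Fitting ideal is generated by $\det(\partial p/\partial t)$ and by $h$
times the other maximal minors of $dp$.
One of the latter is a unit by (ii), and (iii) applies.
Thus at its generic points $M$ is a vector space over the residue field.

Choose a homogeneous divisor $\Delta_0\subset\CC^{n-1}$ that contains the cone
$p(C)$, and let $\eta\in\Der(-\log\Delta_0)$.
Suppose that a component $C'$ of $C$ dominates a component of $\Delta_0$.
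For general $x\in C'$, generic smoothness gives
$\eta(p(x))\in dp_x(T_xC')$, and every vector in $T_xC'$ is the value at $x$
of a vector field tangent to $H$.
Hence the class of $\eta\circ p$ vanishes in the fibre of $M$ at $x$, and
therefore in the stalk of $M$ at the generic point of $C'$.
As there are no embedded primes, $F(\Delta_0)$ is contained in the remaining
components of $C$.
Their images have codimension at least $2$, and \ref{sit:local} applies.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\psi:X\dashrightarrow\PP^m$ be a fibration and $H\subset X$ a divisor
such that $(\psi,H)$ is trivial in codimension one.
Let $N\geq0$.
Then every homogeneous divisor in $S$ is contained in a homogeneous free
divisor $\Delta$ with the following properties.
\begin{enumerate}[\rm(a)]
\item All of $\Der(-\log\Delta)$ is liftable, with lifts in
$(p_0,\dots,p_m)^N\Der(-\log H)$.
\item The divisor $D=H\cup p^{-1}(\Delta)$ satisfies \eqref{eqn:split}.
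\end{enumerate}
In particular, $D$ is a free divisor whenever $T^0_{\psi,H}$ is a free module.
\end{theorem}
\begin{proof}
Consider the auxiliary statement
\begin{enumerate}
\item[$(A_n)$] every homogeneous divisor in $\CC^n$ is contained in a
homogeneous free divisor.
\end{enumerate}
We first show that $(A_{m+1})$ implies the theorem for a given $m\geq1$.
Take $\Delta_0$ and $J$ as in Definition \ref{def:trivial}.
We may enlarge $\Delta_0$ so that it is nonempty and contains the given
divisor.
Apply Lemma \ref{lem:deep} to $\Delta_0$ and the ideal
$(y_0,\dots,y_m)^NJ$ to get $\Delta_1$, and let
$\Delta\supseteq\Delta_1$ be homogeneous and free. Then
\[
\Der(-\log\Delta)\subseteq\Der(-\log\Delta_1)
\subseteq(y_0,\dots,y_m)^NL+P\cdot E_S .
\]
As $0$ is a lift of $E_S$, this gives (a), and Lemma \ref{lem:split} gives
(b).

It remains to prove $(A_n)$, which we do by induction.
For $n\leq2$, graded reflexive modules are free.
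Let $n\geq3$, let $H\subset\CC^n$ be a nonempty homogeneous divisor, and take
$\psi$ from Lemma \ref{lem:generic}.
The module $T^0_{\psi,H}$ has rank $2$ and contains $E$.
By \eqref{eqn:euler} it is the direct sum of $R\cdot E$ and a reflexive module
of rank one, so it is free.
By $(A_{n-1})$ the theorem holds for $m=n-2$, and it yields a homogeneous free
divisor containing $H$.
\end{proof}

For polynomial maps that contract no divisor, this says exactly when the
method of \cite{BP} has something to lift.

\begin{corollary}
\label{cor:morphism}
Let $\varphi:\CC^n\to\CC^m$ be a dominant polynomial map under which every
prime divisor has an image of codimension at most $1$.
Assume that its module of vertical vector fields is free.
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For some divisor $\Delta_0\subset\CC^m$, the vector fields tangent to
$\Delta_0$ lift locally at all points over the complement of a closed set of
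codimension at least $2$.
\item Every divisor in $\CC^m$ lies in a free divisor $\Delta$ such that all
of $\Der(-\log\Delta)$ lifts and $\varphi^{-1}(\Delta)$ is free.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (b) implies (a).
Assume (a).
By \ref{sit:local}, Theorem \ref{thm:main} applies to $\psi=(1:\varphi)$ and
$H=\emptyset$.
Intersect the resulting homogeneous free divisor with $\{y_0=1\}$.
By Saito's criterion, the restrictions of the $\eta_j-\eta_j(y_0)E_S$ form a
Saito basis of the intersection, and they lift.
\end{proof}

\section{Prescribing vector fields}
\label{sec:fields}

\begin{sit}
Let $\delta_1,\dots,\delta_r\in\Der(R)$ be linearly independent over $R$, and
put $\calf=\bigoplus_i R\,\delta_i$.
We say that they have \emph{algebraic leaves} if the field $K$ of their common
rational first integrals has transcendence degree $m=n-r$.
By Lemma \ref{lem:flatten}, there is then a fibration
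$\psi:X\dashrightarrow\PP^m$ with all $p_i/p_0\in K$.
\end{sit}

\begin{theorem}
\label{thm:fields}
Suppose that $\delta_1,\dots,\delta_r$ have algebraic leaves, and let $\psi$
be any such fibration. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The $\delta_i$ are part of a Saito basis of a free divisor.
\item $\calf$ is a direct summand of $\Der(-\log H)$ for some divisor $H$,
free or not.
\item There is a divisor $H'$ such that $\calf=T^0_{\psi,H'}$ and
$(\psi,H')$ is trivial in codimension one.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by Theorem \ref{thm:main}.

Assume (b).
Then $\calf\subseteq T^0_{\psi,H}$ is saturated and of the same rank, so the
two are equal.
Only finitely many prime divisors of $X$ lie in $H$ or in the closure of the
critical locus of $\psi$.
Let $\Delta_0\subset\PP^m$ be a divisor containing the images of those among
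them that do not dominate $\PP^m$, and put $H'=H\cup p^{-1}(\Delta_0)$.
By \ref{sit:tangent}, $\calf=T^0_{\psi,H'}$, and it is still a direct summand
of the smaller module $\Der(-\log H')$.
So $M=d\psi(\Der(-\log H'))\subseteq\TT$ is reflexive.

We claim that the class of $\eta\circ p$ lies in $M$ for every
$\eta\in\Der(-\log\Delta_0)$, which gives (c).
As $M$ is reflexive and $\TT$ is torsion-free, it suffices to find local lifts
at a general point of each prime divisor $Q\subset X$.
If $Q$ dominates $\PP^m$, then $\psi|_Q$ is a submersion there.
If $Q$ dominates a divisor not contained in $\Delta_0$, then $Q\not\subseteq H'$
and $\psi$ is a submersion there.
In both cases every vector field lifts.
If $Q$ dominates a component of $\Delta_0$, then in suitable local coordinates
$\psi(t,u,v)=(t^e,u)$ with $Q=\{t=0\}$.
The vector fields $\frac1e t\,\partial/\partial t$ and
$\partial/\partial u_i$ then lift a basis of those tangent to $\Delta_0$.
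\end{proof}

\begin{example}
The obstruction in codimension one can be nonzero.
Let $f=xy(x+y)(x+ty)$ on $\CC^3$, and let
$\delta=f_y\,\partial/\partial x-f_x\,\partial/\partial y$.
Here $\psi=(1:f:t)$ is a fibration.
Whatever $\Delta_0$ is, $\partial/\partial t$ is tangent to it near
$(1:0:t)$ for general $t$.
A lift at $(0,0,t)$ would give $f_t\in(f_x,f_y)$ there, which is impossible
because the cross-ratio of the four lines varies.
So $\delta$ belongs to no Saito basis.
\end{example}

\section{Reductive Group Actions}
\label{sec:groups}

\begin{sit}
We regard a Lie algebra $\fg\subseteq\fgl(X)$ as a space of linear vector
fields, and write $\rho:\fg\otimes R\to\Der(R)$ for the induced map.
Let $\fg_x$ be the isotropy algebra at $x$, and put
\[
\Sigma(\fg)=\{x\in X:\fg_x\neq0\}.
\]
This is a closed cone. The condition that concerns us is
\begin{equation}
\label{eqn:star}
\Sigma(\fg)\neq X\qquad\text{and}\qquad\codim\Sigma([\fg,\fg])\geq2 .
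\tag{$*$}
\end{equation}
If $\Sigma(\fg)\neq X$, let $H_\fg$ be the union of its components of
codimension one.
Each such component $V(f)$ is homogeneous and stable under $\fg$, so that
$\xi(f)=\chi_f(\xi)f$ for a character $\chi_f$ of $\fg$.
Reductive groups are not assumed to be connected.
\end{sit}

\subsection*{Vertical vector fields}
We first show that \eqref{eqn:star} is necessary, even for formal divisors.

\begin{lemma}
\label{lem:necessary}
Let $\widehat R$ be the completion of $R$ at the origin, and let
$0\neq g\in\widehat R$.
Suppose that $M=\{\xi\in\Der(\widehat R):\xi(g)\in(g)\}$ is free, lies in
$\fm\Der(\widehat R)$, and contains a Lie algebra $\fg\subseteq\fgl(X)$.
Then $\fg$ satisfies \eqref{eqn:star}.
\end{lemma}
\begin{proof}
As $\fm M\subseteq\fm^2\Der(\widehat R)$, the map $\fg\to M/\fm M$ is
injective.
So a basis of $\fg$ is part of a basis of $M$, and in particular
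$\Sigma(\fg)\neq X$.

Suppose that $\Sigma([\fg,\fg])$ contains a prime divisor $V(f)$, necessarily
a component of $H_\fg$.
Then there is an $a\in[\fg,\fg]\otimes R$, not divisible by $f$, with
$\rho(a)=f\eta$ for some $\eta\in\Der(R)$.
Since $\chi_f$ vanishes on $[\fg,\fg]$, we have $\eta(f)=0$.
Thus $\eta$ preserves each prime factor of $g$ that divides $f$.
It preserves the other prime factors because $f\eta$ does.
Hence $\rho(a)\in fM$.
By the first paragraph, $f$ divides $a$ over $\widehat R$, and so over $R$, as
$f$ is homogeneous. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:saturated}
Let $G\subseteq\GL(X)$ be reductive, with Lie algebra $\fg$ satisfying
\eqref{eqn:star}.
Then $\rho$ is injective and its image is saturated in $\Der(-\log H_\fg)$.
Moreover, $\fg+\CC E$ satisfies \eqref{eqn:star} as well.
\end{lemma}
\begin{proof}
Let $V(f)$ be a component of $H_\fg$. We claim that
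\begin{equation}
\label{eqn:normal}
\fg_x\cap\ker\chi_f=0\qquad\text{for general }x\in V(f).
\end{equation}
Let $K$ be the subgroup of the identity component $G^0$ that fixes $f$.
Let $\lambda:\CC^*\to K$ be a nontrivial homomorphism, with fixed space
$X^\lambda$.
Suppose that $K\cdot(X^\lambda\cap V(f))$ is dense in $V(f)$.
Then $X^\lambda$ contains a smooth point $x$ of $V(f)$.
The nonzero linear form $df_x$ is invariant under $\lambda$, so it does not
vanish on $X^\lambda$, and neither does $f$.
The closure of $G^0\cdot X^\lambda$ is thus irreducible and strictly contains
$V(f)$.
So it equals $X$, contrary to $\Sigma(\fg)\neq X$.

There are only countably many such $\lambda$ up to conjugacy in $K$.
Hence for a very general $x\in V(f)$ the group $K_x^0$ contains no torus, and
so is unipotent.
It therefore lies in $[G^0,G^0]$, and is trivial by \eqref{eqn:star}.
Semicontinuity gives \eqref{eqn:normal}.

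The map $\rho$ is injective since $\Sigma(\fg)\neq X$.
Suppose that $\rho(a)=f\eta$, where $f$ is prime, $f$ does not divide $a$, and
$\eta\in\Der(-\log H_\fg)$.
Then $0\neq a(x)\in\fg_x$ for general $x\in V(f)$, so $V(f)\subseteq H_\fg$.
Consequently $\chi_f(a)=\eta(f)\in(f)$, which contradicts \eqref{eqn:normal}.
This proves that the image is saturated.

Finally, suppose that $\Sigma(\fg+\CC E)=X$.
Then $E\notin\fg$, but $E$ lies in the span of $\fg$ over $\CC(X)$.
By saturation $E\in\rho(\fg\otimes R)$, and comparing linear parts gives
$E\in\fg$, a contradiction.
The derived algebra is unchanged by adding $E$.
\end{proof}

\subsection*{Liftable vector fields}
The use of slices to lift vector fields from a quotient goes back to
Schwarz \cite{Schwarz}.
Thanks to Theorem \ref{thm:main}, we need it only on strata of codimension at
most one, where it requires no hypothesis on the representation.

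\begin{lemma}
\label{lem:luna}
Let a reductive group $G$ act on a smooth irreducible affine variety $X'$,
with quotient $\pi:X'\to Y$.
Let $\Gamma$ be $Y$ or a prime divisor of $Y$, let $y\in\Gamma$ be general,
and let $x$ lie on the closed orbit over $y$.
Then every germ at $y$ of a vector field tangent to $\Gamma$ lifts to a germ
at $x$ that is a combination, with holomorphic coefficients, of vector fields
commuting with $\fg$.
\end{lemma}
\begin{proof}
Let $K=G_x$, and let $N=N^K\oplus N'$ be the slice representation.
By Luna's slice theorem \cite{Luna}, the germ of $\pi$ at $x$ is isomorphic,
compatibly with $\fg$, to the germ at $[1,0]$ of
\[
G\times_KN\longrightarrow N\quot K=N^K\times(N'\quot K),
\]
and the isotropy stratum of $y$ corresponds to $N^K\times\{0\}$.
There are finitely many strata, so that of $y$ contains $\Gamma$ near $y$.
Thus either $N'\quot K$ is a point, or it is a curve and
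$\Gamma=N^K\times\{0\}$.
In the second case $\CC[N']^K$ is normal, positively graded and of dimension
one, so it equals $\CC[t]$ for a form $t$.

The constant vector fields on $N^K$ and the Euler vector field of $N'$ are
$K$--invariant.
They induce $G$--invariant vector fields on $G\times_KN$.
The last one projects to $\deg(t)\,t\,\partial/\partial t$ in the second case.
In either case the projections generate the vector fields tangent to $\Gamma$.
\end{proof}

\begin{proposition}
\label{prop:trivial}
Let $G\subseteq\GL(X)$ be reductive with $\Sigma(\fg)\neq X$, and let
$m=n-\dim G$.
If $\psi:X\dashrightarrow\PP^m$ is a $G$--invariant fibration, then
$(\psi,H_\fg)$ is trivial in codimension one.
\end{proposition}
\begin{proof}
Being coprime, the $p_i$ are semi-invariants for one character of $G$.
So $X_\psi$ is covered by the $G$--stable affine open sets
$X_i=\{p_i\neq0\}$, on which $\psi$ factors as
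\[
X_i\xrightarrow{\ \pi\ }Y_i=X_i\quot G\xrightarrow{\ q\ }\CC^m .
\]
The variety $Y_i$ is normal.
It has dimension $m$, since $q$ is dominant and general orbits have dimension
$n-m$.
Each prime divisor of $Y_i$ is dominated by a prime divisor of $X_i$, because
$\pi$ is surjective.
As $\psi$ is a fibration, its image under $q$ has codimension one.

The sets $F(\Delta)$ of \ref{sit:local} are closed and $G$--stable.
So $\pi(F(\Delta)\cap X_i)$ is closed, and it contains a point $y$ only if
$F(\Delta)$ contains the closed orbit over $y$.
Vector fields that commute with $\fg$ preserve $\Sigma(\fg)$, so the lifts of
Lemma \ref{lem:luna} are tangent to $H_\fg$.

At a general point of $Y_i$ the map $q$ is \'etale.
By Lemma \ref{lem:luna} with $\Gamma=Y_i$, such a point is not in
$\pi(F(\emptyset)\cap X_i)$.
Hence $\psi(F(\emptyset))$ lies in a divisor $\Delta_0\subset\PP^m$.

Suppose that $\pi(F(\Delta_0)\cap X_i)$ contains a prime divisor $\Gamma$.
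Since $F(\Delta_0)\subseteq F(\emptyset)$, it dominates a component of
$\Delta_0$.
At a general $y\in\Gamma$ we have $q(t,u)=(t^e,u)$ in suitable coordinates,
with $\Gamma=\{t=0\}$.
So germs tangent to $\Delta_0$ lift to germs at $y$ tangent to $\Gamma$, and
these lift to the points of the closed orbit over $y$ by Lemma \ref{lem:luna}.
This is a contradiction.
Thus $\psi(F(\Delta_0))$ has codimension at least $2$.
\end{proof}

\subsection*{The criterion}

\begin{theorem}
\label{thm:groups}
For a reductive group $G\subseteq\GL(X)$ with Lie algebra $\fg$, the following
are equivalent.
\begin{enumerate}[\rm(a)]
\item $G$ preserves a non-suspended free divisor germ in $(X,0)$.
\item $\fg$ satisfies \eqref{eqn:star}.
\item Every $G$--stable homogeneous divisor is contained in a $G$--stable
homogeneous free divisor with a Saito basis that consists of a basis of
$\fg+\CC E$ and of $G$--semi-invariant homogeneous vector fields whose
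coefficients have degree at least $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Lemma \ref{lem:necessary}.

Assume (b).
By Lemma \ref{lem:saturated} we may replace $G$ by $\CC^*\cdot G$, so that
$E\in\fg$.
By Rosenlicht's theorem (\cite[\S2]{PV}), $\CC(X)^G$ has transcendence degree
$m=n-\dim G$.
Lemma \ref{lem:flatten} provides a $G$--invariant fibration
$\psi:X\dashrightarrow\PP^m$.
The $p_i$ are semi-invariant forms of equal degree, and this degree is positive
if $m\geq1$.

The submodule $\rho(\fg\otimes R)\subseteq T^0_{\psi,H_\fg}$ has full rank and
is saturated by Lemma \ref{lem:saturated}, so
\[
T^0_{\psi,H_\fg}=\rho(\fg\otimes R)\cong\fg\otimes R .
\]
By Proposition \ref{prop:trivial}, $(\psi,H_\fg)$ is trivial in codimension
one.
A component of the given divisor that is not in $H_\fg$ has general orbits of
dimension $\dim G$, so it does not dominate $\PP^m$.
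Apply Theorem \ref{thm:main}, with $N=2$, to a divisor containing the images
of these components.
The resulting $D=H_\fg\cup p^{-1}(\Delta)$ is free, homogeneous and
$G$--stable, and it contains the given divisor.

Take the $\eta_j$ in Lemma \ref{lem:split} to be homogeneous.
The map $d\psi$ is $G$--equivariant up to a character, and the class of
$\eta_j\circ p$ is semi-invariant.
As $G$ is reductive, $\eta_j$ therefore has a semi-invariant lift $\xi_j$ in
the $G$--stable module $(p_0,\dots,p_m)^2\Der(-\log H_\fg)$.
It is homogeneous because $G$ contains the scalars.
Now \eqref{eqn:split} gives (c).
\end{proof}

For a non-suspended germ $D\subset(X,0)$, let $\fg_D\subseteq\fgl(X)$ be the
Lie algebra of the linear parts of its logarithmic vector fields.

\begin{corollary}
\label{cor:levi}
A semisimple Lie algebra $\fs\subseteq\fgl(X)$ is a Levi factor of $\fg_D$ for
some non-suspended free divisor germ $D$ if, and only if,
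$\codim\Sigma(\fs)\geq2$.
In that case $D$ may be taken to be homogeneous, with
$\fg_D=\fs\oplus\CC E$.
\end{corollary}
\begin{proof}
By \cite[\S2]{GS09}, a Levi factor of $\fg_D$ lifts to a Lie algebra of formal
logarithmic vector fields that is linear in suitable formal coordinates.
So the condition is necessary by Lemma \ref{lem:necessary}.
It is sufficient by Theorem \ref{thm:groups}, applied to the connected group
with Lie algebra $\fs$.
\end{proof}

Non-reductive groups can now be reached as subgroups.

\begin{corollary}
\label{cor:all}
Let $G\subseteq\GL(X)$ be reductive and satisfy \eqref{eqn:star}, and let
$\fh$ be the Lie algebra of any closed subgroup of $G$.
Then $\fg_D=\fh+\CC E$ for some non-suspended homogeneous free divisor $D$.
In particular, for every linear algebraic group with Lie algebra $\fh$, there
is such a divisor in some $\CC^n$ with $\fg_D\cong\fh\oplus\CC$.
\end{corollary}
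\begin{proof}
A basis of $\fh+\CC E$ is part of a Saito basis of a homogeneous free divisor
$H$, by Theorem \ref{thm:groups}.
It has algebraic leaves by Rosenlicht's theorem.
In the proof of Theorem \ref{thm:fields}, the $p_i$ are then forms of equal
degree and $H'$ is homogeneous.
Apply Theorem \ref{thm:main} to $(\psi,H')$ with $N=2$.

For the last assertion, embed the group in $G=\SL(k,\CC)$, acting on
$(k+1)\times k$ matrices.
Matrices of rank $k$ have trivial stabilizer, and the others form a set of
codimension $2$.
\end{proof}

\section{Castling}
\label{sec:castling}

\begin{sit}
In this section $n$ and $m$ denote matrix sizes, with $1\leq m<n$ and
$n\geq3$.
Let $U=\CC^m$ and $V=\CC^n$, and put $X=\Hom(U,V)=M_{n,m}$ and $R=\CC[X]$.
The injective maps form a principal $\GL(U)$--bundle $X^\circ$ over the
Grassmannian $\Gr=\Gr(m,V)$.
Let $\cals$ and $\calq$ be the tautological sub- and quotient bundles.

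The nonempty $\SL(U)$--stable homogeneous divisors $D\subset X$ are the
closures of the preimages of the nonempty divisors $B\subset\Gr$.
Since $\Gr=\Gr(n-m,V^*)$, with tautological subbundle $\calq^*$, the same $B$
defines a divisor $D'\subset M_{n,n-m}$, the \emph{castling transform} of $D$.
Its equation is obtained from that of $D$ by exchanging each maximal minor for
the signed complementary one.
\end{sit}

\begin{sit}
\label{sit:descent}
The complement of $X^\circ$ has codimension $n-m+1\geq2$.
So descent identifies $\GL(U)$--equivariant reflexive $R$--modules with
reflexive sheaves on $\Gr$.
For a rational representation $W$ of $\GL(U)$, the module $R\otimes W$
corresponds to the associated bundle $W(\cals)$.
If $W$ is irreducible we call this a \emph{Schur bundle} of $\cals$.
It is indecomposable, since $(R\otimes\End W)^{\GL(U)}=\CC$, as the action of
the centre shows.

The module $\Der(R)$ corresponds to $\cals^*\otimes V$, and $\Der(-\log D)$ to
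a subsheaf $\cala$ that fits into an exact sequence
\begin{equation}
\label{eqn:atiyah}
0\longrightarrow\End(\cals)\longrightarrow\cala\longrightarrow
\calt\longrightarrow0,
\end{equation}
where $\calt$ is the sheaf of vector fields on $\Gr$ tangent to $B$.
A map $\calo(-k)\to\cals^*\otimes V$ is the same as an $\SL(U)$--invariant
vector field on $X$ with coefficients of degree $1+mk$.
\end{sit}

\begin{proposition}
\label{prop:schur}
\begin{enumerate}[\rm(i)]
\item If $D$ is free, then
$\Der(-\log D)=R\otimes(\fgl(U)\oplus W)$ for a representation $W$ of $\GL(U)$.
Thus \eqref{eqn:atiyah} splits, and $\calt\cong W(\cals)$.
\item Conversely, let $\calt\cong W(\cals)$.
If $n-m\geq2$, or if $W$ is a polynomial representation, then $D$ is free.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $M=\Der(-\log D)$.
Its constant vector fields form a subrepresentation $\Hom(U,V_0)$ of $X$, and
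$V_0\neq V$ as $D\neq\emptyset$.
The linear vector fields in $\fm M$ take their values in $\Hom(U,V_0)$, but
the vector field $x\mapsto x\xi$ of a nonzero $\xi\in\fgl(U)$ does not.
So $\fgl(U)$ injects into $M/\fm M$.
Lift a complementary subrepresentation $W$ equivariantly to $M$, and use the
graded version of Nakayama's lemma.

(ii) It suffices to split \eqref{eqn:atiyah}, whose class lies in
$H^1(\Gr,W(\cals)^*\otimes\End\cals)$.
This group consists of the invariants in
$H^1(X^\circ,\calo)\otimes W^*\otimes\fgl(U)$.
If $n-m\geq2$ it vanishes, because $X\setminus X^\circ$ has codimension at
least $3$.
If $n-m=1$ and $W$ is polynomial, then $W(\cals)^*\otimes\End\cals$ is a sum
of Schur bundles of $\cals^*$ with highest weights
$\mu_1\geq\dots\geq\mu_m\geq-1$.
These have no higher cohomology by Bott's theorem (\cite[\S4.1]{Weyman}).
\end{proof}

\begin{theorem}
\label{thm:castling}
Let $D\subset M_{n,m}$ be a nonempty $\SL(m,\CC)$--stable homogeneous free
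divisor. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The castling transform $D'\subset M_{n,n-m}$ is free.
\item $\calt\cong\bigoplus_j\calo(-k_j)$, with all $k_j\geq0$.
\item $D$ is non-suspended and has a Saito basis that consists of a basis of
$\fsl_m$ and of $\SL(m,\CC)$--invariant vector fields.
\end{enumerate}
In this case, $D$ has a Saito basis formed by a basis of $\fgl_m$ and vector
fields of degrees $1+mk_j$, and $D'$ has one formed by a basis of $\fgl_{n-m}$
and vector fields of degrees $1+(n-m)k_j$.
\end{theorem}
\begin{proof}
Assume (a).
By Proposition \ref{prop:schur}(i) and the Krull--Schmidt theorem, each
indecomposable summand of $\calt$ is a Schur bundle both of $\cals$ and of
$\calq^*$.
Restrict it to $\Gr(m,\CC^{m+1})\subseteq\Gr$.
There it stays indecomposable, by \ref{sit:descent}.
But it is also a sum of line bundles, because $\calq$ restricts to one.
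So it is a line bundle $\calo(-k)$.
The splittings of \eqref{eqn:atiyah} for $D$ and for $D'$ give nonzero vector
fields of degrees $1+mk$ and $1+(n-m)k$.
As $\max(m,n-m)\geq2$, it follows that $k\geq0$, and (b) holds.

For $k\geq0$, the bundle $\calo(-k)=(\det\calq^*)^{k}$ comes from a polynomial
representation.
So (b) implies (a) by Proposition \ref{prop:schur}(ii), applied to $D'$.

In the notation of Proposition \ref{prop:schur}(i), each of (b) and (c) says
that $W$ is a sum of characters $\det^k$ with $1+mk\geq1$.
So they are equivalent, and the degrees are as stated.
\end{proof}

\begin{remark}
For $m=1$, condition (c) only says that $D$ is non-suspended.
This recovers \cite[Theorem 7.2]{BP} for homogeneous divisors, and shows that
its hypothesis is necessary.
The situation of \cite[Prop.\ 2.10(4)]{GMS} is that in which all $k_j=0$.
By Theorem \ref{thm:groups} for $\SL(m,\CC)$, every divisor in a Grassmannian
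is contained in one that is free on both sides of the castling transformation.
\end{remark}

Castling fails to preserve freeness in every format with $m\geq2$, even for
non-suspended divisors.

\begin{example}
Let $m\geq2$.
Let $v_1,\dots,v_n\in U^*$ be the rows of the generic matrix, and let $E_i$ be
the Euler vector field of the $i$th row.
Let $s_1,\dots,s_{m+1}$ be the maximal minors of the first $m+1$ rows, signed
so that $\sum s_iv_i=0$.
For $i\leq m$ and $j>m+1$, let $w_{ij}$ be obtained from
$\det(v_1,\dots,v_m)$ by putting $v_j$ in the place of $v_i$. Set
\[
f=s_1\cdots s_{m+1}\,(s_1+\dots+s_{m+1})\prod_{i,j}w_{ij}.
\]
Consider the $nm$ vector fields given by a basis of $\fgl(U)$ and by
\[
\delta_u=\sum_{i=1}^{m+1}v_i(u)E_i,\qquad E_j,\qquad
w_{ij}\,v_i\cdot\frac{\partial}{\partial v_j},
\]
where $u$ runs through a basis of $U$, $j>m+1$, and $2\leq i\leq m$.
With $\sigma=\sum_{i\leq m+1} v_i(u)$ we have
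$\delta_u(s_i)=(\sigma-v_i(u))s_i$, and so
$\delta_u(\sum s_i)=\sigma\sum s_i$.
It is then immediate that all these vector fields are tangent to $V(f)$.

They are independent at a general point.
Indeed, those attached to row $j$ span the directions in that row.
On the first $m+1$ rows, $\fgl(U)$ spans the tangent space to the fibre of
$(s_1:\dots:s_{m+1})$.
If $\delta_u$ is tangent to that fibre, then all $v_i(u)$ are equal, hence
zero because $\sum s_i\neq0$, and so $u=0$.

Their degrees add up to $m^2+2m+(n-m-1)m^2=\deg f$.
So they form a Saito basis, and $V(f)$ is free and non-suspended.
As the $\delta_u$ span a copy of $U$, condition (c) fails, and the castling
transform is not free.
For $n=m+1$, that transform is the generic arrangement of $m+2$ hyperplanes in
$\CC^{m+1}$.
\end{example}

\begin{example}
Read backwards, the last example shows that a non-free divisor can lift to a
free one. This also happens for irreducible divisors.
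For the plane quartic $B=V(g)$ with three cusps, $\calt$ has Chern classes
$c_1=-1$ and $c_2=1$.
It has no sections, since $B$ has only finitely many projective automorphisms.
So $\calt$ is the unique stable bundle with these Chern classes, namely
$\Omega^1_{\PP^2}(1)$, which is $\cals$ on $\Gr(2,3)$.
Thus $g$ is not free, while by Proposition \ref{prop:schur}(ii) the octic
$g(s_1,s_2,s_3)$ defines an irreducible free divisor in $M_{3,2}$.
\end{example}

\section{Examples of group actions}
\label{sec:examples}

\subsection*{Special linear group}

\begin{example}
Let $G=\SL(2,\CC)$ act nontrivially on
$X=\bigoplus_i\Sym^{k_i}(\CC^2)$.
Then $\fsl_2$ is a Levi factor of a non-suspended free divisor in $X$ if, and
only if, $\sum k_i\geq3$.

To see this, discard the trivial summands, which do not affect
$\codim\Sigma(\fsl_2)$.
Let $e,h\in\fsl_2$ be the standard nilpotent and semisimple elements.
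Then $\Sigma(\fsl_2)$ is the union of $G\cdot\ker e$ and $G\cdot\ker h$.
The first has codimension $\sum k_i-1$.
The second has codimension at least $\operatorname{rank}(h)-2$, and
$\operatorname{rank}(h)\geq4$ when $\sum k_i\geq3$.
Now apply Corollary \ref{cor:levi}.
In particular $\dim X\geq4$, in agreement with \cite{GS06}.
\end{example}

\begin{example}
Let $X$ be the space of forms of degree $d\geq3$ in $k\geq2$ variables, with
its action of $\GL(k,\CC)$.
An element of the isotropy algebra of a form is a linear syzygy
$(a_1,\dots,a_k)$ of its partial derivatives.
A nonsingular form has none, so $\Sigma(\fgl_k)$ lies in the discriminant, an
irreducible hypersurface.
For the singular form
$x_1^{d-1}x_2+x_3^d+\dots+x_k^d$, the linear syzygies are the multiples of
$(x_1,-(d-1)x_2,0,\dots,0)$, which has nonzero trace.
Hence $\Sigma(\fsl_k)$ is a proper closed subset of the discriminant, and
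\eqref{eqn:star} holds.

By Theorem \ref{thm:groups}, the discriminant is a component of a
$\GL(k,\CC)$--stable free divisor whose Saito basis contains a basis of
$\fgl_k$.
The cases $(k,d)=(2,3)$, $(2,4)$ and $(3,3)$ are treated in \cite[\S8]{BP},
and there the discriminant is itself free.
\end{example}

\begin{example}
Let $\SL(k,\CC)$, $k\geq2$, act on $M_{k,k}$ by left multiplication.
The generic stabilizer is trivial, but $\Sigma(\fsl_k)=V(\det)$.
So this group preserves no non-suspended free divisor, and the second half of
\eqref{eqn:star} does not follow from the first.
\end{example}

\subsection*{Semisimple groups}
Representations like the last one are exceptional.

\begin{proposition}
Let $\fs\subseteq\fgl(X)$ be semisimple of dimension $d$.
Suppose that for each simple ideal of $\fs$, the subspace that it annihilates
has codimension at least $d(d+1)$.
Then $\fs$ is the Levi factor of a non-suspended homogeneous free divisor in
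$X$.
In particular, for a simple Lie algebra this holds for all but finitely many
representations without trivial summands.
\end{proposition}
\begin{proof}
Let $0\neq\xi\in\fs$.
Its conjugates span a nonzero ideal, so at most $d$ of them span a space
containing a simple ideal.
Intersecting their kernels shows that $d\cdot\codim\ker\xi\geq d(d+1)$.
Now $\Sigma(\fs)$ is the union of the $\ker\xi$ as $\xi$ runs through
$\PP(\fs)$.
So its codimension is at least $(d+1)-(d-1)=2$, and Corollary \ref{cor:levi}
applies.
\end{proof}

\end{document}
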